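\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bz}{{\bar\zeta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\subjclass[2020]{53C43, 53A10, 53C55}
\title[Stable minimal surfaces in Hopf surfaces]{On the classification of stable minimal surfaces and stable harmonic maps in Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
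We study the Hermitian metrics $g_\epsilon$ of Chen and Huang on the Hopf surface $\Sp^3\times\Sp^1$. Every closed oriented stable branched minimal surface, of any genus, is shown to cover a fibre of the projection to $\C P^1$. The fibres are all stable when $\epsilon\le1$ and all unstable when $\epsilon>1$, which extends one half of a theorem of Chen and Huang and corrects the other. On $\Sp^{2n-1}\times\Sp^1$, all stable harmonic maps from compact Riemann surfaces have image in a fibre if and only if $\epsilon\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

Complex curves in a K\"ahler manifold minimize area, and in a few spaces they account for all stable minimal surfaces. This is so in $\C P^n$ by Lawson and Simons \cite{LS}, and for oriented surfaces in flat 4-tori by Micallef \cite{M}. Without the K\"ahler condition a complex curve need not be stable, and there is no general reason for a stable surface to be complex.

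In this paper, we settle both questions for a family of metrics on the Hopf surface. Let $\pi:\Sp^{2n-1}\times\Sp^1\to\C P^{n-1}$, $n\geq2$, be the Hopf fibration. Its fibres $\T^2_p=\pi^{-1}(p)$ are complex curves for the Calabi--Eckmann structure \cite{CE}. Chen and Huang \cite{CH} constructed Hermitian metrics $g_\epsilon$ on this manifold for $\epsilon\in[0,1]$, and their definition makes sense for all $\epsilon\ge0$. Their main theorem \cite[Theorem 1.2]{CH} states, for $n=2$, that two particular fibres are stable minimal surfaces, that nearby fibres are stable harmonic maps, and that certain distant fibres are unstable.

We show in Section 2 that $g_\epsilon$ is the product of a Berger sphere and a circle. All fibres are therefore congruent, and the instability assertion in \cite{CH} cannot hold. It comes from a sign in the real form of the metric, see Remark \ref{sign}. The correct statement covers every fibre and every finite unbranched covering of it. Identify $\T^2_p$ with $\R^2/2\pi\Z^2$, the first coordinate being the angle along the Hopf circle.

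\begin{theo}\label{fibres}
Let $n\ge2$, $\epsilon\ge0$, $p\in\C P^{n-1}$, and let $\Lambda\subset\Z^2$ be a sublattice of finite index with dual lattice $\Lambda^*$. The covering $\R^2/2\pi\Lambda\to\T^2_p\subset(\Sp^{2n-1}\times\Sp^1,g_\epsilon)$ has Morse index
$$
2(n-1)\,\#\Big\{(k,l)\in\Lambda^*:\ k^2+l^2<\tfrac{1+\epsilon^2}{2}\,k\Big\}
$$
both for energy and for area. In particular, every fibre is stable in both senses if $\epsilon\le1$, and unstable in both senses if $\epsilon>1$.
\end{theo}

Our main result is the converse. It assumes nothing about genus, embeddedness or branch points. Domains are always connected.

\begin{theo}\label{main}
Let $\epsilon\ge0$ and let $f:\Sigma\to(\Sp^3\times\Sp^1,g_\epsilon)$ be a stable branched minimal immersion of a compact Riemann surface. Then $\epsilon\le1$, and $f$ is a holomorphic or antiholomorphic branched covering of a fibre. Consequently, for $\epsilon\le1$ the closed connected orientable embedded stable minimal surfaces are exactly the fibres.
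\end{theo}

For harmonic maps that need not be conformal, the same rigidity holds precisely when $\epsilon\geq1$.

\begin{theo}\label{harmonic}
Consider $(\Sp^{2n-1}\times\Sp^1,g_\epsilon)$ with $n\ge2$.
\begin{enumerate}
\item If $\epsilon>1$, every stable harmonic map from a closed Riemannian manifold has image in a circle $\{z\}\times\Sp^1$.
\item If $\epsilon=1$, every such map has image in a fibre.
\item If $\epsilon<1$, there is a stable harmonic map from a compact Riemann surface whose image lies in no fibre.
\end{enumerate}
\end{theo}

The closest earlier work is that of Torralbo and Urbano. They classified the stable minimal submanifolds of products with a round sphere of dimension at least three \cite{TU1}. For Berger spheres with Hopf circles of length $2\pi\tau\le2\pi$, they proved that these circles are stable exactly when $\tau^2\le1/2$, and that no $d$-dimensional submanifold is stable when $\tau^2>1/(d+1)$ \cite{TU2}. Once $g_\epsilon$ is identified, the threshold in Theorem \ref{fibres} is thus essentially theirs. The acknowledgements of \cite{CH} also point to work on the fibres of Vaisman Hopf surfaces, which we have not seen and which may overlap with Theorem \ref{fibres}. Our contribution lies in Theorems \ref{main} and \ref{harmonic}.

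For $n=2$ and $\epsilon\le1$ the metric has positive isotropic curvature. This excludes stable spheres \cite{MM}, and it makes some finite cover of any minimal surface unstable, by Fraser \cite{F} for tori and by Li and Wang \cite{LW} in general. In positive genus these results do not decide whether the surface itself is stable.

The proof of Theorem \ref{main} starts from Micallef's idea \cite{M} of rotating Jacobi fields in the normal bundle, see also \cite{MW,CKM}. In a flat space the resulting identity gives holomorphicity almost at once. Here it is an overdetermined nonlinear system for the Gauss map. We compute its integrability condition, and show that it fails somewhere on the set where $\pi\circ f$ folds. Parts (1) and (2) of Theorem \ref{harmonic} use the averaging method of \cite{LS,Le} with an adjustable vertical component, and part (3) is a gluing construction.

Parts (1) and (2) extend Theorem \ref{main} to every $n$ when $\epsilon\ge1$. For $\epsilon<1$ we do not know whether it holds for $n\ge3$, or whether stable nonorientable surfaces exist. Among the coverings of a fibre, we decide stability only for the unbranched ones.

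Theorem \ref{fibres} is proved in Section 3. Section 4 treats minimal surfaces in $\Sp^3\times\Sp^1$, and Section 5 treats harmonic maps into $\Sp^{2n-1}\times\Sp^1$.

\section{The Hermitian metrics $g_\epsilon$}

\subsection{A global formula}
Write points of $\Sp^{2n-1}\times\Sp^1\subset\C^n\times\C$ as $(z,e^{\ii t})$, and let $\langle z,z'\rangle=\sum z_k\bar z'_k$. Let $\xi=\ii z$ be the Hopf field and $\eta=\im\langle dz,z\rangle$. Denote by $g_{FS}$ the Fubini--Study metric of holomorphic sectional curvature $4$ and by $\Omega=g_{FS}(J\cdot,\cdot)$ its K\"ahler form, so that $d\eta=2\pi^*\Omega$.

Where $z_0\ne0$, the Calabi--Eckmann coordinates $w_0,\dots,w_{n-1}$ are given by
\begin{equation}\label{coords}
z_0=A^{-1/2}e^{2\pi\ii\re w_0},\qquad z_k=z_0w_k,\qquad t=2\pi\im w_0-\tfrac12\log A,
\end{equation}
with $k\geq1$ and $A=1+\sum_{k\ge1}|w_k|^2$. The metric of \cite{CH} is $\sum_{k\geq0}|\partial z_k|^2+\epsilon^2|\partial e^{\ii t}|^2$. Its components, for $k,l\ge1$, are
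\begin{equation}\label{components}
g_{0\bar0}=(1+\epsilon^2)\pi^2,\qquad g_{0\bar l}=\frac{(1+\epsilon^2)\pi\ii\,w_l}{2A},\qquad g_{k\bar l}=\frac{\delta_{kl}}A+\frac{\epsilon^2-3}4\,\frac{\bar w_kw_l}{A^2}.
\end{equation}
We also write $g_\epsilon$ for the Riemannian metric $\re\sum g_{k\bar l}\,dw_k\otimes d\bar w_l$. A constant factor has no effect on stability.

\begin{prop}
With $\tau^2=(1+\epsilon^2)/4$,
\begin{equation}\label{metric}
g_\epsilon=\pi^*g_{FS}+\tau^2(\eta^2+dt^2).
\end{equation}
The group $U(n)\times U(1)$ acts transitively by isometries, and the fibres are congruent, flat and totally geodesic.
\end{prop}

\begin{proof}
Completing the square in \eqref{components} gives
$$
g_\epsilon=\sum_{k,l\ge1}\Big(\frac{\delta_{kl}}A-\frac{\bar w_kw_l}{A^2}\Big)dw_k\,d\bar w_l+\tau^2\Big|2\pi\,dw_0-\frac{\ii}A\sum_{k\ge1}\bar w_k\,dw_k\Big|^2 .
$$
The first sum is $\pi^*g_{FS}$. By \eqref{coords}, the form inside the modulus is $\eta+\ii\,dt$. This proves \eqref{metric} on a dense set, hence everywhere, and the invariance follows. The fibres are the orbits of the commuting Killing fields $\xi,\partial_t$, whose inner products are constant. They are therefore flat and totally geodesic.
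\end{proof}

From now on $g$ denotes the metric \eqref{metric} for an arbitrary $\tau>0$. All three theorems are proved in this generality, with $\epsilon=1$ corresponding to $\tau^2=1/2$.

\begin{rem}\label{sign}
If $(g_{k\bar l})=\mathcal A+\ii\mathcal B$, the Riemannian metric has matrix $\left(\begin{smallmatrix}\mathcal A&\mathcal B\\-\mathcal B&\mathcal A\end{smallmatrix}\right)$ in the coordinates $(\re w,\im w)$. The curvature computations of \cite{CH} use the opposite sign of $\mathcal B$. For $n=2$ this replaces $\bar w_1dw_1$ by $-w_1dw_1$ inside the modulus above, and gives a different, inhomogeneous metric on the chart. This explains the statements in \cite{CH} that distinguish between fibres. Note also that the Lee form of $g_\epsilon$ is a constant multiple of $dt$, so it is parallel.
\end{rem}

\subsection{The second variation of energy}
Let $f$ be a harmonic map from a closed manifold and put $v=\pi\circ f$. Write a variation field as $V=X+h\xi+h'\partial_t$ with $X$ horizontal, and regard $X$ as a section of $v^*T\C P^{n-1}$. In the next lemma $\nabla$ and $R$ belong to $g_{FS}$. Our sign convention makes $R(X,Y,X,Y)$ positive on a sphere.

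\begin{lem}\label{second}
The index form of the energy $E=\frac12\int|df|^2$ is
\begin{multline*}
I(V,V)=\int\Big\{|\nabla X|^2-\tr R(X,dv,X,dv)+2\tau^2\,f^*\eta\cdot\Omega(X,\nabla X)\\
+\tau^2|dh+2\Omega(X,dv)|^2+\tau^2|dh'|^2\Big\}.
\end{multline*}
\end{lem}

\begin{proof}
Define $f_r$ by following the horizontal geodesic with velocity $X$ for time $r$, and then rotating the two factors by the angles $rh$ and $rh'$. Then $v_r=\pi\circ f_r=\exp_v(rX)$, and Cartan's formula gives
$$
\partial_r(f_r^*\eta)=dh+2\Omega(\partial_rv_r,dv_r),\qquad \partial_r^2(f_r^*\eta)\big|_{r=0}=2\Omega(X,\nabla X).
$$
Now differentiate $E(f_r)=E(v_r)+\frac{\tau^2}2\int(|f_r^*\eta|^2+|f_r^*dt|^2)$ twice.
\end{proof}

\section{Stability of the toric fibres}

\begin{proof}[Proof of Theorem \ref{fibres}]
Use the metric $d\theta^2+dt^2$ on $\R^2/2\pi\Lambda$. Here $v$ is constant and $f^*\eta=d\theta$. Thus $X$ is a function with values in $T_p\C P^{n-1}=\C^{n-1}$, and
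\begin{equation}\label{fibreform}
I(V,V)=\int\Big\{|dX|^2+2\tau^2\re\langle\ii X,X_\theta\rangle+\tau^2|dh|^2+\tau^2|dh'|^2\Big\}\,d\theta\,dt .
\end{equation}
Since the fibre is totally geodesic, the index form of area is the restriction of $I$ to $h=h'=0$. The modes $X=X_0e^{-\ii(k\theta+lt)}$, with $(k,l)\in\Lambda^*$ and $X_0\in\C^{n-1}$, diagonalize this restriction. The eigenvalues are $k^2+l^2-2\tau^2k$, and each $(k,l)$ contributes $2(n-1)$ real dimensions. For $\Lambda=\Z^2$ a negative eigenvalue occurs exactly when $2\tau^2>1$.
\end{proof}

\begin{rem}
Stable and unstable fibres do coexist for the Hermitian metrics obtained by replacing $g_{FS}$ with $e^{\varphi}g_{FS}$ in \eqref{metric}. The fibres remain totally geodesic, and the only change in \eqref{fibreform} is a factor $e^{\varphi(p)}$ in front of $|dX|^2$. So $\T^2_p$ is stable if and only if $e^{\varphi(p)}\ge2\tau^2$. Every closed subset of $\C P^{n-1}$ is the stable locus for some smooth $\varphi$.
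\end{rem}

\section{Stable minimal surfaces in $\Sp^3\times\Sp^1$}

This section is devoted to the following result.

\begin{theo}\label{core}
Let $0<\tau<1$. Every stable branched minimal immersion $f:\Sigma\to(\Sp^3\times\Sp^1,g)$ of a compact Riemann surface has image in a fibre.
\end{theo}

\emph{We assume throughout the section that the image of $f$ lies in no fibre}, and we seek a contradiction. Put
$$
B=2(1-\tau^2)/\tau^2>0 .
$$
The map $f$ is real analytic. In a conformal coordinate $\zeta$ centred at any point, $f_\zeta$ is $\zeta^m$ times a nowhere zero real analytic section, where $m\ge0$ is the branching order. Hence the tangent planes and the normal bundle extend analytically over the branch points.

\subsection{A pointwise consequence of stability}
Let $\mathrm{II}$ be the second fundamental form, and let $R$ now be the curvature of $g$. Stability means that every normal field $V$ satisfies
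$$
Q(V)=\int_\Sigma|\nabla^\perp V|^2-\mathcal S(V,V)\ge0,\qquad \mathcal S(V,V)=|g(\mathrm{II},V)|^2+\tr_\Sigma R(V,\cdot,V,\cdot).
$$

\begin{lem}\label{scalar}
Away from the branch points, $\mathcal S$ is a multiple of the metric on each normal plane.
\end{lem}

\begin{proof}
Let $K_1,K_2,K_3$ be generators of the action of $SU(2)$ that are orthonormal for the round metric. Set $K_4=(\tau^{-2}-1)^{1/2}\xi$ and $K_5=\tau^{-1}\partial_t$. These are Killing fields of $g$, and $\sum K_k\otimes K_k=g^{-1}$. Their normal parts are Jacobi fields, so $Q(K_k^\perp)=0$.

Let $J^\perp$ be the rotation by a right angle in the oriented normal bundle. It is parallel, so
$$
\sum_kQ(J^\perp K_k^\perp)=\sum_k\int_\Sigma\mathcal S(K_k^\perp,K_k^\perp)-\mathcal S(J^\perp K_k^\perp,J^\perp K_k^\perp)=\int_\Sigma\tr\mathcal S-\tr\mathcal S=0.
$$
As $Q\ge0$, each $J^\perp K_k^\perp$ is a Jacobi field too. The normal Laplacian commutes with $J^\perp$, and the $K_k^\perp$ span each normal plane. Hence the symmetric endomorphism $\mathcal S$ commutes with $J^\perp$, and it is scalar.
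\end{proof}

\subsection{The Gauss map}
Let $\sigma=z_0dz_1-z_1dz_0$ and $\rho=\tau(dt+\ii\eta)$. Then
$$
g=|\sigma|^2+|\rho|^2,\qquad d\sigma=2\ii\,\eta\wedge\sigma,\qquad d\eta=\ii\,\sigma\wedge\bar\sigma,
$$
and the Ricci tensor is that of the Berger sphere, $\Ric=(4-2\tau^2)|\sigma|^2+2\tau^4\eta^2$. We extend tensors complex linearly and describe complex vectors by their components $(\sigma,\bar\sigma,\rho,\bar\rho)$.

On functions assigned the \emph{weight} $\ell$, put $D=d-2\ii\,\ell(1-\tau^2)\eta$. Weights add under multiplication and change sign under conjugation, and $D\log\phi$ means $D\phi/\phi$. Giving the four components the weights $1,-1,0,0$ makes $D$ a metric connection on the tangent bundle. Its torsion has components
$$
\sigma(\mathrm{Tor})=\tau(\rho-\bar\rho)\wedge\sigma,\qquad \rho(\mathrm{Tor})=-\tau\,\sigma\wedge\bar\sigma .
$$
This torsion is the 3-form $2\tau\,\re\sigma\wedge\im\sigma\wedge\tau\eta$, so $D$ differs from the Levi-Civita connection by a skew tensor. Hence $D$ may be used to compute $\mathrm{II}(Y,Y)$, and the harmonic map equation reads $D_\bz f_\zeta=-\frac12\mathrm{Tor}(f_\zeta,f_\bz)$.

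The null lines form a quadric $\C P^1\times\C P^1$. So there are real analytic maps $x,y:\Sigma\to\C\cup\{\infty\}$ such that, where both are finite,
$$
f_\zeta=\frac{2a}\tau\,Z,\qquad Z=(1,-xy,y,x),\qquad \bar Z=(-\bar x\bar y,1,\bar x,\bar y).
$$
Here $a=\frac\tau2\sigma(f_\zeta)$ has weight $1$, and $x,y$ have weight $-1$. If $a\equiv0$, then $f^*d\eta=-\ii|\sigma(f_\bz)|^2d\zeta\wedge d\bz$, and Stokes' theorem gives $f^*\sigma=0$. This was excluded, so $a\ne0$ on a dense open set. Put
$$
w=x\bar y,\qquad U_1=1+|x|^2,\qquad U_2=1+|y|^2 .
$$
Then $f^*d\eta=4\tau^{-2}|a|^2(1-|w|^2)\ii\,d\zeta\wedge d\bz$, and in weight $\ell$
\begin{equation}\label{comm}
D_\bz D_\zeta-D_\zeta D_\bz=-4\ell B|a|^2(1-|w|^2).
\end{equation}
The harmonic map equation becomes
\begin{equation}\label{aeq}
D_\bz a=|a|^2(\bar xU_2-\bar yU_1),\qquad (ay)_\bz=-(ax)_\bz=|a|^2(1-|w|^2),
\end{equation}
and therefore
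\begin{equation}\label{xyeq}
D_\bz x=-\bar a\,U_1(1-w),\qquad D_\zeta\bar y=a\,U_2(1-w).
\end{equation}

The vector $\nu=(-\bar y,-x,1,-w)$ is null and orthogonal to $Z$ and $\bar Z$. We have $g(Z,\bar Z)=U_1U_2/2$ and
$$
g(\mathrm{II}(Z,Z),\nu)=\frac{\tau U_2}{4a}D_\zeta x,\qquad g(\mathrm{II}(\bar Z,\bar Z),\nu)=\frac{\tau U_1}{4\bar a}D_\bz\bar y .
$$
Since $\nu$ is null, the trace of $R(\nu,\cdot,\nu,\cdot)$ over the normal plane vanishes. Thus
$$
\mathcal S(\nu,\nu)=\frac{\tau^2}2\,\frac{D_\zeta x\,D_\bz\bar y}{|a|^2U_1U_2}+\Ric(\nu,\nu),\qquad \Ric(\nu,\nu)=\frac{\tau^2}2\big(4Bw-(1-w)^2\big).
$$
Lemma \ref{scalar} says that $\mathcal S(\nu,\nu)=0$, that is,
\begin{equation}\label{key}
D_\zeta x\,D_\bz\bar y=|a|^2U_1U_2\big((1-w)^2-4Bw\big).
\end{equation}

We first rule out tangencies with the fibres.

\begin{lem}\label{vertical}
The pair $(x,y)$ never equals $(0,\infty)$ or $(\infty,0)$.
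\end{lem}

\begin{proof}
The isometry $t\mapsto-t$ replaces $(x,y)$ by $(-y,-x)$, so suppose $(x,y)=(0,\infty)$ at $\zeta=0$. Put $\chi=1/\bar y$ and $b=ay=\zeta^m(b_0+O(|\zeta|))$, where $b_0\ne0$. By \eqref{aeq}--\eqref{key} and continuity,
\begin{gather}
D_\bz x=\bar b(1+|x|^2)(x-\chi),\qquad D_\zeta\chi=b(1+|\chi|^2)(x-\chi),\label{v1}\\
D_\zeta x\,D_\bz\chi=-|b|^2(1+|x|^2)(1+|\chi|^2)\big((x-\chi)^2-4Bx\chi\big),\label{v2}
\end{gather}
and $b_\bz=|b|^2(|\chi|^2-|x|^2)$.

The functions $x,\chi$ do not both vanish identically, as $f^*\sigma\not\equiv0$. Let $k\ge1$ be the smaller of their orders at $0$. By \eqref{v1}, their Taylor terms of degree $k$ are $\lambda\zeta^k$ and $\lambda'\bz^k$. The terms of degree $2k-2$ in \eqref{v2} give $\lambda\lambda'=0$. The equations are symmetric under $(\zeta,x,b)\leftrightarrow(\bz,\chi,-\bar b)$, so we may assume $\lambda\ne0=\lambda'$.

By \eqref{v2}, the lowest term of $D_\bz\chi$ is $-k^{-1}|b_0|^2\lambda\,\zeta^{m+k+1}\bz^m$. Hence the lowest term of $D_\zeta D_\bz\chi$ is
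$$
-\frac{m+k+1}{k}\,|b_0|^2\lambda\,\zeta^{m+k}\bz^m .
$$
By \eqref{v1}, the lowest term of $D_\bz D_\zeta\chi$ is that of $bD_\bz x$, namely $|b_0|^2\lambda\,\zeta^{m+k}\bz^m$. These two terms are different. But by \eqref{comm} the two derivatives differ by $4Bb_\bz\chi$, which has higher order.
\end{proof}

\subsection{The integrability condition}
Write $x_1=x$ and $x_2=\bar y$, and define
$$
u_i=\frac{|x_i|^2-1}{|x_i|^2+1}:\Sigma\to[-1,1],\qquad\text{so that}\qquad u_1+u_2=\frac{2(|w|^2-1)}{U_1U_2}.
$$
In this subsection we work near an unbranched point with $x,y\ne0,\infty$, and always $\{i,j\}=\{1,2\}$. Choose $\psi$ with $w=e^{-2\psi}$, and set
\begin{gather*}
s=\sinh\psi,\qquad c=\cosh\psi,\qquad \Pi=B-s^2,\\
\delta_1=\frac{e^{-\psi}}{a\,x_1U_2}D_\zeta,\qquad \delta_2=-\frac{e^{-\psi}}{\bar a\,x_2U_1}D_\bz,\qquad q_i=\tfrac12\delta_i\log x_i .
\end{gather*}
The functions $\psi,u_i,q_i$ have weight zero.

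\begin{lem}
Let $m_i=u_jq_j-su_i$, $a_i=2su_i-c$ and $b_i=Bu_i-sc$. Then
\begin{align}
q_1q_2&=\Pi,\qquad\qquad \delta_i\psi=-(q_i+s),\label{s1}\\
\delta_iu_i&=(1-u_i^2)q_i+s(1+u_1u_2)+c(u_1+u_2),\label{s2}\\
\delta_jq_i&=a_iq_i+b_i.\label{s3}
\end{align}
On functions of weight zero, the operator $\Box=(\delta_j+m_i)\delta_i$ is the same for $i=1$ and $i=2$.
\end{lem}

\begin{proof}
The first identity is \eqref{key}. Equations \eqref{xyeq} and their conjugates read
\begin{equation}\label{logs}
\delta_j\log x_i=2s,\qquad \delta_i\log\bar x_i=\frac{U_i}{|x_i|^2U_j}\big(e^\psi|x_1x_2|^2-e^{-\psi}\big).
\end{equation}
The first of these gives $\delta_i\psi$. Since $2/U_i=1-u_i$ and $2|x_i|^2/U_i=1+u_i$, the second gives
$$
\delta_iu_i=(1-u_i^2)q_i+\tfrac12e^\psi(1+u_1)(1+u_2)-\tfrac12e^{-\psi}(1-u_1)(1-u_2),
$$
which is \eqref{s2}. By \eqref{logs} again,
$$
\delta_j\log(e^\psi x_iU_j)+e^{-\psi}-e^\psi|x_i|^2U_j/U_i=u_jq_j-su_i=m_i.
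$$
Together with the formula for $D_\bz a$ in \eqref{aeq}, this shows that
$$
-\frac{D_\bz D_\zeta}{|a|^2U_1U_2}=(\delta_2+m_1)\delta_1,\qquad -\frac{D_\zeta D_\bz}{|a|^2U_1U_2}=(\delta_1+m_2)\delta_2 .
$$
The last assertion now follows from \eqref{comm}. Applied to $\log x_i$, the same formula gives
$$
(\delta_j+m_i)q_i-(\delta_i+m_j)s=B(u_1+u_2).
$$
Substituting $\delta_is=-c(q_i+s)$ and $q_1q_2=B-s^2$ yields \eqref{s3}.
\end{proof}

Where $\Pi\ne0$, differentiating $q_1q_2=\Pi$ gives the remaining derivatives of the $q_i$:
\begin{equation}\label{s4}
\delta_i\log q_i=\frac{(3sc-Bu_j)q_i+2s^2c}{\Pi}-a_j .
\end{equation}

\begin{lem}
Where $\Pi\ne0$ we have
\begin{equation}\label{integrability}
B(\alpha_1q_1+\alpha_2q_2)+\gamma=0,
\end{equation}
with
\begin{align*}
\alpha_i&=s\big(3c^2+\Pi(2+u_1u_2)\big)-c\,(\Pi u_i+s^2u_j),\\
\gamma&=\Pi^2(B+c^2+4s^2)+2Bs^2c^2\\
&\qquad+\Pi\big(B^2u_1u_2-2Bsc(u_1+u_2)+5s^2c^2+B(c^2+s^2)\big).
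\end{align*}
\end{lem}

\begin{proof}
We expand $\Box\log q_1+\Box\log q_2-\Box\log\Pi=0$. Put $H=B+c^2+s^2$. From \eqref{s1} and \eqref{s2},
\begin{align*}
(\delta_i+m_j)a_i&=3(s-cu_i)q_i+3s(s+cu_j),\\
(\delta_i+m_j)b_i&=(H-scu_i)q_i+Hs+Bc(u_1+u_2)+s^2cu_j .
\end{align*}
By \eqref{s3}, $\Box\log q_i=(\delta_i+m_j)(a_i+b_i/q_i)$. Using \eqref{s4} and $1/q_i=q_j/\Pi$, we get
\begin{align*}
\Box\log q_i={}&3(s-cu_i)q_i+\Big(\frac{s(H+c^2+2Bu_1u_2)}{\Pi}+cu_j-\frac{2s^2c\,b_i}{\Pi^2}\Big)q_j\\
&+3s(s+cu_j)+H-scu_i-\frac{b_i(3sc-Bu_j)}\Pi .
\end{align*}
On the other hand, $\delta_1\psi\,\delta_2\psi=B+s(q_1+q_2)$, and
\begin{align*}
\Box\psi&=(c-su_1)q_1+(c-su_2)q_2+2sc-\Pi(u_1+u_2),\\
-\Box\log\Pi&=\frac{2sc}\Pi\,\Box\psi+\Big(\frac{2(c^2+s^2)}\Pi+\frac{4s^2c^2}{\Pi^2}\Big)\big(B+s(q_1+q_2)\big).
\end{align*}
Add the three expressions and use $\Pi+s^2=B$. The coefficient of $q_i$ is
$$
\frac{2Bs(2+u_1u_2)}{\Pi}+\frac{6Bsc^2}{\Pi^2}-\frac{2Bc\,u_i}{\Pi}-\frac{2Bs^2c\,u_j}{\Pi^2}=\frac{2B\alpha_i}{\Pi^2}.
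$$
Since $\sum_ib_i(3sc-Bu_j)=4Bsc(u_1+u_2)-2B^2u_1u_2-6s^2c^2$, the remaining terms add up to $2\gamma/\Pi^2$.
\end{proof}

\subsection{The fold set}
Consider the compact set
$$
\Gamma=\{u_1+u_2=0\}\subset\Sigma.
$$
Away from the branch points, $f^*d\eta$ has the sign of $-(u_1+u_2)$, and its integral is zero. The complement of a countable subset of $\Sigma$ is connected. Hence \emph{$\Gamma$ is uncountable}.

By Lemma \ref{vertical}, on $\Gamma$ we have $x,y\ne0,\infty$ and $|w|=1$. There we write
$$
u=u_1=-u_2\in(-1,1),\quad \psi=\ii\vartheta,\quad s=\ii\sin\vartheta,\quad c=\cos\vartheta,\quad \Pi=B+\sin^2\vartheta>0 .
$$

\begin{lem}\label{branch}
The functions $q_1,q_2$ extend continuously over any branch point in $\Gamma$.
\end{lem}

\begin{proof}
We work in the factorial ring of convergent power series in $\zeta,\bz$. The right side of \eqref{key} is $-4|a|^2U_1U_2w\Pi$, which is $\zeta^m\bz^m$ times a unit. So, up to units, $D_\zeta x=\zeta^k\bz^l$ and $D_\bz\bar y=\zeta^{m-k}\bz^{m-l}$ with $0\le k,l\le m$. By \eqref{comm} and \eqref{xyeq}, $\bz^m$ divides $D_\bz D_\zeta x$. If $l\ge1$, this series is not divisible by $\bz^l$. Hence $l=0$, and in the same way $k=m$. Thus $a^{-1}D_\zeta x$ and $\bar a^{-1}D_\bz\bar y$ are units.
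\end{proof}

By \eqref{s1}--\eqref{s3}, \eqref{s4} and conjugation, all the $\delta_i$-derivatives of $\psi,u_1,u_2,q_1,q_2$ extend continuously as well. So \eqref{integrability} and its first $\delta_i$-derivatives hold at every point of $\Gamma$.

For $\lambda\in\C$ let $W_\lambda=\lambda\delta_1+\bar\lambda\bar\delta_1$, a real derivation. On $\Gamma$ we have $|x|^2U_2=U_1$, which gives $\bar\delta_1=-\delta_2$. Hence, by \eqref{s2},
\begin{equation}\label{Wu}
W_\lambda u_1=2(1-u^2)\re\big(\lambda(q_1+s)\big),\qquad W_\lambda u_2=-2(1-u^2)\re\big(\bar\lambda(q_2+s)\big).
\end{equation}

\begin{lem}\label{lagrange}
At any point where $|u|$ attains its maximum over $\Gamma$, we have $\sin\vartheta\,\re q_1=0$.
\end{lem}

\begin{proof}
Centre $\zeta$ at the point. For some constant $C\ne0$ and $\lambda=C\zeta^{m+1}$,
$$
(u_1,u_2)(\zeta)=(u,-u)+(W_\lambda u_1,W_\lambda u_2)(0)+o(|\zeta|^{m+1}).
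$$
Suppose the real linear map \eqref{Wu} of $\lambda$ is invertible. Then $(u_1,u_2)$ has nonzero local degree, so its image contains a neighbourhood of $(u,-u)$. This contradicts maximality.

Hence $(q_1+s)(q_2+s)=B+s(q_1+q_2)$ is real. The claim follows because $\re(q_1+q_2)=(1+\Pi|q_1|^{-2})\re q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
\emph{Step 1: $u$ vanishes on $\Gamma$.}
Regard the left side of \eqref{integrability} as a function $\Phi$ of the variables $(\psi,u_1,u_2,q_1)$, with $q_2=\Pi/q_1$. On the locus $u_1=-u_2=u$, $\psi=\ii\vartheta$, the function $\gamma$ is real and
$$
\alpha_1=-\bar\alpha_2=-uA_1\cos\vartheta+\ii A_2\sin\vartheta,
$$
where $A_1=B+2\sin^2\vartheta$ and $A_2=3\cos^2\vartheta+\Pi(2-u^2)$ are positive. So on this locus
\begin{equation}\label{imag}
\im\Phi=B\big(1+\Pi|q_1|^{-2}\big)\im(\alpha_1q_1).
\end{equation}
In particular $\alpha_1q_1$ is real on $\Gamma$.

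Suppose $u\ne0$ at a maximum point of $|u|$. Then $\alpha_1\ne0$ there, and Lemma \ref{lagrange} leaves two cases:
\begin{enumerate}
\item[(a)] $s=0$, and $q_1,q_2$ are real. We put $W=W_{\ii}=\ii(\delta_1+\delta_2)$.
\item[(b)] $s\ne0$, and $q_1,q_2$ are imaginary. Then $\alpha_1$ is imaginary, so $c=0$. We put $W=W_1=\delta_1-\delta_2$.
\end{enumerate}
In both cases $Wu_1=Wu_2=0$ by \eqref{Wu}. Moreover $W\psi$ equals $-\ii(q_1+q_2)$ in case (a) and $q_2-q_1$ in case (b). As $q_1q_2>0$, we have $W\psi=\ii\omega$ with $\omega$ real and nonzero. Thus $W$ moves the variables tangentially to the locus on which \eqref{imag} holds, and $W\Phi=0$ gives
\begin{equation}\label{argzero}
W\arg(\alpha_1q_1)=0 .
\end{equation}

Since $sc=0$, equations \eqref{s4} and \eqref{s3} reduce to
$$
\delta_1\log q_1=2su+c+\frac{Bu}\Pi q_1,\qquad \delta_2\log q_1=2su-c+\frac{Bu}{\Pi}q_2 .
$$
In both cases it follows that $W\log q_1=-(Bu/\Pi)W\psi$. Also $\partial_\vartheta A_1=\partial_\vartheta A_2=0$ at the point, so $\partial_\vartheta\arg\alpha_1=-uA_1A_2/|\alpha_1|^2$. Therefore
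$$
W\arg(\alpha_1q_1)=-u\,\omega\Big(\frac B\Pi+\frac{A_1A_2}{|\alpha_1|^2}\Big)\ne0,
$$
contradicting \eqref{argzero}.

\smallskip
\emph{Step 2: $w$ takes finitely many values on $\Gamma$.}
When $u_1=u_2=0$ we have $\alpha_1=\alpha_2=s(3c^2+2\Pi)$. Since $c^2=1+s^2$, both $\alpha_1$ and $\gamma$ are then polynomials in $s$, and $\gamma=B^2(B+2)$ at $s=0$. So \eqref{integrability} shows that on $\Gamma$
$$
s\neq0,\qquad q_1+q_2=P(s):=-\frac{\gamma}{B\alpha_1},
$$
where the rational function $P$ has a simple pole at $0$.

By Step 1, Lemma \ref{lagrange} applies at every point of $\Gamma$. Hence $q_1,q_2$ are imaginary, $q_1\ne q_2$, and $W=\delta_1-\delta_2$ annihilates $u_1$ and $u_2$. Differentiating \eqref{integrability} therefore gives $W(q_1+q_2)=P'(s)Ws$. By \eqref{s1}, \eqref{s3} and \eqref{s4},
$$
Ws=-c(q_1-q_2),\qquad W(q_1+q_2)=c(q_1-q_2)\,\frac{3s(q_1+q_2)+2B}\Pi .
$$
Thus $c\,(\Pi P'+3sP+2B)=0$ on $\Gamma$. The second factor is a rational function of $s$ with a double pole at $0$, so it has finitely many zeros. Hence $s$, and with it $w$, takes finitely many values on $\Gamma$.

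\smallskip
\emph{Step 3.}
On $\Gamma$ we now have $|y|=1$, so $x/y=w$. By \eqref{logs} and $\bar\delta_1=-\delta_2$,
$$
\delta_1\log(x/y)=2(q_1+\bar q_2)\ne0,\qquad \delta_2\log(x/y)=2(s+\bar s)=0 .
$$
So $x/y$ is a local diffeomorphism at each unbranched point of $\Gamma$. By Step 2 these points are isolated in $\Gamma$. Then $\Gamma$ is countable, which is a contradiction.
\end{proof}

\section{Stable harmonic maps into $\Sp^{2n-1}\times\Sp^1$}

\subsection{Rigidity for $\tau^2\ge1/2$}

\begin{proof}[Proof of Theorem \ref{harmonic} (1) and (2)]
Let $F$ be the sphere component of a stable harmonic map $f$. For $\mathbf c\in\C^n$ and a fixed $\lambda\in\R$, apply Lemma \ref{second} to
$$
X=\mathbf c-\langle\mathbf c,F\rangle F,\qquad h=\lambda\im\langle\mathbf c,F\rangle,\qquad h'=0 .
$$
The covariant derivative $\nabla X$ is the horizontal part of $dX$ minus $\ii\,f^*\eta\,X$. Hence
$$
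\nabla X=-\langle\mathbf c,F\rangle\,dv-\ii\,f^*\eta\,X .
$$

We trace the integrand over a real orthonormal basis of $\C^n$, which may be chosen separately at each point. The vector $\mathbf c=F$ contributes $|dv|^2+\tau^2\lambda^2|f^*\eta|^2$, and $\mathbf c=\ii F$ contributes $|dv|^2$. For a horizontal unit vector $\mathbf c$,
$$
|\nabla X|^2=|f^*\eta|^2,\quad \Omega(X,\nabla X)=-f^*\eta,\quad dh+2\Omega(X,dv)=(\lambda-2)\im\langle\mathbf c,dF\rangle .
$$
Since $\Ric_{FS}=2n\,g_{FS}$, stability gives
$$
0\le\big(\tau^2(2-\lambda)^2-2(n-1)\big)\int|dv|^2+\big(\tau^2\lambda^2-2(n-1)(2\tau^2-1)\big)\int|f^*\eta|^2 .
$$

If $\tau^2>1/2$, choose $\lambda$ with $2\tau-\sqrt2<\tau\lambda<\sqrt{4\tau^2-2}$. Both coefficients are negative, so $F$ is constant. If $\tau^2=1/2$, the right side is at most $-2\lambda\int|dv|^2+O(\lambda^2)$. Letting $\lambda\searrow0$ shows that $v$ is constant.
\end{proof}

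\begin{proof}[Proof of Theorem \ref{main}]
The energy index of a branched minimal immersion of a compact Riemann surface is at most its area index \cite{EM}. So $f$ is a stable harmonic map. Its image is not contained in a curve, hence $\tau^2\le1/2$ by Theorem \ref{harmonic} (1). By Theorem \ref{core}, $f$ is a nonconstant weakly conformal harmonic map into a fibre. It is therefore a holomorphic or antiholomorphic branched covering. The last assertion follows from Theorem \ref{fibres}.
\end{proof}

\subsection{Stable maps outside the fibres for $\tau^2<1/2$}
We attach a net of long necks to a torus that wraps a Hopf circle. The net spans the circle, and this will force the map to leave it.

Consider the square grid of mesh $1/N$ in $[0,1]^2$, and fix a Lipschitz homeomorphism $\beta:\partial[0,1]^2\to\Sp^1$ of degree one. A map $\varphi$ from the vertices to $\Sp^{2n-1}$ is \emph{admissible} if $\varphi=\beta z$ on the boundary vertices for some $z\in\Sp^{2n-1}$. Let $\mu_N$ be the minimum of
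$$
\sum_{\text{edges }ab}|\varphi(a)-\varphi(b)|^2
$$
over admissible maps. Let $\mu_N'$ be the minimum over those with values in one Hopf circle. Fix $\kappa\in(2\tau^2,1)$. By Proposition \ref{grid} in the Appendix, we can fix $N$ with
\begin{equation}\label{choice}
(1-\kappa)\tau^2\mu'_N>16\mu_N .
\end{equation}

Let $T=\R^2/2\pi\Z^2$, with first coordinate $\theta$, and take a further copy $T_a$ of it for each interior vertex $a$. For each end $a$ of each edge we mark a point, all these points being distinct. If $a$ is interior, the point lies on $T_a$. If $a$ is on the boundary, it lies on the circle $\{e^{\ii\theta}=\beta(a)\}\subset T$. For large $L$, remove the discs of radius $e^{-L}$ about the marked points. For each edge, join the two corresponding boundary circles conformally by a cylinder $[0,L]\times\Sp^1$. This gives a compact Riemann surface $\Sigma_L$. Let $T^\circ$ be what remains of $T$.

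Energies below refer to the sphere factor of $g$, for which $\tau|Y|\le|Y|_g\le|Y|$. For $F\in W^{1,2}(\Sigma_L,\Sp^{2n-1})$, put $G=e^{-\ii\theta}F$ on $T^\circ$ and
$$
\mathcal E(F)=E(G|_{T^\circ})+E(F|_{\Sigma_L\setminus T^\circ}).
$$
Then
\begin{equation}\label{split}
E(F)=\frac{\tau^2}2|T^\circ|+\mathcal E(F)+\tau^2\int_{T^\circ}\im\langle G_\theta,G\rangle .
\end{equation}

\begin{lem}\label{coercive}
There is a constant $C$ such that, for all large $L$ and all $F$ with $\mathcal E(F)\le L^{-1/2}$,
$$
\tau^2\Big|\int_{T^\circ}\im\langle G_\theta,G\rangle\Big|\le\kappa\,\mathcal E(F)+Ce^{-L}.
$$
\end{lem}

\begin{proof}
Extend $G$ harmonically over the discs, as a map to $\C^n$. By scale invariance, this multiplies its Dirichlet integral by at most a constant independent of $L$. Let $G^0$ be the mean of $G$ over $T$, and let $r^2=\int_{T^\circ}|dG|_g^2\le2\mathcal E(F)$. The divergence theorem gives $|\int_{T^\circ}G_\theta|\le Ce^{-L}$. So it suffices to prove
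$$
\Big|\int_{T^\circ}\im\langle G_\theta,G-G^0\rangle\Big|\le\frac{\kappa}{2\tau^2}\,r^2 .
$$

Suppose this fails along a sequence $L\to\infty$. Then $0<r\to0$. After passing to a subsequence, $G$ tends almost everywhere to a constant $z\in\Sp^{2n-1}$. Also $(G-G^0)/r$ tends to a map $\Psi$ of mean zero, weakly in $W^{1,2}(T)$ and strongly in $L^2$.

The identity $\re\langle dG,G\rangle=0$ on $T^\circ$ passes to the limit. Hence $\Psi=X+\ii hz$ with $\langle X,z\rangle=0$ and $h$ real. The horizontal part of $dG/r$, extended by zero off $T^\circ$, converges weakly to $dX$, so $\int_T|dX|^2\le1$. By the Poincar\'e inequality on $T$,
$$
1<\frac\kappa{2\tau^2}\le\Big|\int_T\im\langle\Psi_\theta,\Psi\rangle\Big|=\Big|\int_T\im\langle X_\theta,X\rangle\Big|\le\int_T|dX|^2\le1,
$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic} (3)]
Take an admissible $\varphi$ realizing $\mu_N$, with boundary values $\beta z$. We build a comparison map from it. On what remains of $T_a$ it is the constant $\varphi(a)$. On $T^\circ$ it is $e^{\ii\theta}z$, where $\theta$ is cut off within distance $2e^{-L}$ of each marked point so that it takes its central value on the boundary circle. On each cylinder it runs along a shortest great circle arc at constant speed. For large $L$ this map has
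$$
\mathcal E\le\frac{\pi^3\mu_N}{4L}+O(e^{-2L})\le\frac{8\mu_N}L .
$$

The set $\{\mathcal E\le L^{-1/2}\}$ is thus nonempty, and it is weakly closed. Let $F_L$ minimize $E$ on it. By \eqref{split} and Lemma \ref{coercive}, for large $L$,
\begin{equation}\label{upper}
(1-\kappa)\,\mathcal E(F_L)\le(1+\kappa)\frac{8\mu_N}L+2Ce^{-L}\le\frac{16\mu_N}L .
\end{equation}
So the constraint is not active, and $F_L$ is a local minimizer of $E$ in $W^{1,2}$. Weakly harmonic maps from surfaces to closed manifolds are smooth \cite{H}. Hence $(F_L,1)$ is a stable harmonic map into $\Sp^{2n-1}\times\Sp^1$.

Suppose that $F_L$ has image in a Hopf circle for a sequence $L\to\infty$. Along a subsequence, $G_L$ tends to a constant $z'$ on $T$, and $F_L$ tends to a constant $\varphi'(a)$ on each $T_a$. The convergence is in $W^{1,2}_{\rm loc}$ away from the marked points. Setting $\varphi'=\beta z'$ on the boundary vertices, we obtain an admissible map with values in one Hopf circle.

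Prolong the cylinder of an edge $ab$ by the two adjacent annuli, out to a fixed small radius. The result is conformal to a cylinder of length at most $3L$. Take the means of $F_L$ over its circles, using $\beta(a)G_L$ in place of $F_L$ on an annulus of $T$ that belongs to a boundary vertex $a$. These means form a path in $\C^n$ with at most two jumps, each of size $O(e^{-L})$. Its endpoints tend to $\varphi'(a)$ and $\varphi'(b)$. Applying the Cauchy--Schwarz inequality and summing over the edges, we get
$$
\liminf L\,\mathcal E(F_L)\ge\frac{\pi\tau^2}3\sum_{ab}|\varphi'(a)-\varphi'(b)|^2\ge\tau^2\mu'_N .
$$
This contradicts \eqref{choice} and \eqref{upper}. So for all large $L$ the image of $(F_L,1)$ lies in no fibre.
\end{proof}

\section{Appendix}

The following is a discrete form of the familiar fact that a vortex has infinite energy.

\begin{prop}\label{grid}
The sequence $\mu_N$ is bounded, and $\mu'_N\to\infty$.
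\end{prop}

\begin{proof}
As $\Sp^{2n-1}$ is simply connected, $\beta z$ extends to a Lipschitz map from the square to $\Sp^{2n-1}$. Restricting it to the vertices bounds $\mu_N$.

Suppose $\mu'_N$ is bounded along a subsequence. Identify the Hopf circles with $\Sp^1\subset\C$, so that the minimizers equal $\beta$ on the boundary vertices. Cut each cell along a diagonal, and let $\varphi_N$ be the piecewise affine interpolation. The $\varphi_N$ are bounded in $W^{1,2}$, and $\int(1-|\varphi_N|)^2=O(N^{-2})$. A weak limit has modulus one and trace $\beta$. Its Jacobian therefore vanishes almost everywhere. But the integral of the Jacobian of a $W^{1,2}$ map depends only on the trace, and here it equals $\pi$.
\end{proof}

\end{document}
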